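\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\hH}{\mathscr{H}}
\newcommand{\eE}{\mathscr{E}}
\newcommand{\fF}{\mathscr{F}}
\newcommand{\Sl}{\mathrm{SL}_2(\R)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diver}{div}

\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
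\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Lagrangian chaos for the 2D Navier--Stokes system
with bounded degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nersesyan, Zhang, and Zhou proved that, when the 2D Navier--Stokes system is
stirred by a bounded random force acting on eight Fourier modes, the Lagrangian
process mixes exponentially and the top Lyapunov exponent of the particle flow
is positive. We give a short proof of their theorem under the same assumptions.
An integration by parts in the coefficients of the noise yields a spectral gap
for the process formed by the velocity, a particle, and a tangent direction.
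Positivity of the exponent is then a consequence of the convergence theorem for
non-negative martingales. No coupling, multiplicative ergodic theorem, or
Furstenberg criterion is needed, and the exponent is attained almost surely for
every initial condition.
\end{abstract}

\tableofcontents

\section{Introduction}

A volume-preserving flow has a non-negative top Lyapunov exponent, and the
difficulty in proving that it is chaotic lies in excluding the value zero. For
random flows, this is usually done by showing that a zero exponent forces an
invariant family of measures on the tangent directions to exist, and then
ruling out such a family. The second step is delicate when the flow is driven
by a PDE with degenerate noise. In this paper, we treat one such problem by a
more direct argument.

\subsection{Lagrangian chaos}

On the torus $\T^2=\R^2/2\pi\Z^2$, consider an incompressible fluid with
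viscosity $\nu>0$ subject to a random force $\eta$, together with a particle
carried by it:
\begin{align}
 &\partial_tu-\nu\Delta u+\langle u,\nabla\rangle u+\nabla p=\eta,
 \qquad \diver u=0,\qquad u(0)=u_0, \label{E:NS}\\
 &\dot y(t)=u(t,y(t)),\qquad y(0)=x. \label{E:y}
\end{align}
The maps $\phi^t:x\mapsto y(t)$ are area-preserving diffeomorphisms of $\T^2$
and form the \emph{Lagrangian flow}. One speaks of \emph{Lagrangian chaos} when
the Jacobian matrix $D_x\phi^t\in\Sl$ grows at a strictly positive exponential
rate.

\subsection{Main result in the case of a Haar noise}\label{S:main}

Let $\II:=\{j\in\Z^2:\max(|j_1|,|j_2|)=1\}$. Writing $j^\bot=(-j_2,j_1)$, we set
$$
 E_j(x):=
 \begin{cases}
 j^\bot\cos\langle j,x\rangle&\text{if $j_1>0$, or $j_1=0$ and $j_2>0$,}\\
 j^\bot\sin\langle j,x\rangle&\text{otherwise.}
 \end{cases}
$$
Let $h_0$ be the indicator function of $[0,1)$. For $i\ge1$ and $l\ge0$, the
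Haar function $h_{il}$ equals $1$ on the left half of the interval
$[l2^{1-i},(l+1)2^{1-i})$, $-1$ on its right half, and $0$ elsewhere; we take
it right-continuous and call $i$ its level.

\begin{description}
\item[Structure of the noise.] {\sl We have
$\eta(t,x)=\sum_{j\in\II}\eta^j(t)E_j(x)$, where
$$
 \eta^j(t)=\sum_{k=0}^\infty\xi^j_k\,h_0(t-k)
 +\sum_{i=1}^\infty c_i\sum_{l=0}^\infty\xi^j_{il}\,h_{il}(t).
$$
Either $c_i=A^{-i}$ with $A>1$, or $c_i=Ci^{-q}$ with $C>0$ and $q>1$. The
random variables $\xi^j_k,\xi^j_{il}$ are independent and have the same
Lipschitz density $\rho:\R\to\R$, with $\supp\rho\subset[-1,1]$ and
$\rho(0)>0$.}
\end{description}

Denote by $V^k$ the space of divergence-free vector fields of class $H^k$ with
zero mean. The values $u_n$ and $(u_n,y_n)$ of the solution at integer times
are Markov chains, and the second one is called the \emph{Lagrangian process}.
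Let $X$ be the closure in $V^5$ of the set of velocities that can be reached
from $0$ at integer times by forces in the support of the noise. This set is
compact and invariant.

\begin{mt}
For the noise described above, the chain $u_n$ has a unique stationary measure
$\mu$ on $X$. The measure $\mu\times\Leb$ is the unique stationary measure of
the Lagrangian process on $X\times\T^2$, and it is exponentially mixing in the
dual-Lipschitz metric. Furthermore, there is a deterministic number
$\lambda_+>0$ such that, for every $(u_0,x)\in V^5\times\T^2$,
\begin{equation}\label{E:limit}
 \lim_{n\to\infty}\frac1n\log|D_x\phi^n|=\lambda_+\quad\text{almost surely.}
\end{equation}
\end{mt}

This theorem is due to Nersesyan, Zhang, and Zhou~\cite{NZZ24}, who
state~\eqref{E:limit} for $\mu\times\Leb$-almost every $(u_0,x)$. Their
extensions to observable noises and to the projective process are also proved
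here; see Theorem~\ref{T:general}.

\subsection{Related literature}

Lagrangian chaos for the stochastic Navier--Stokes system was first proved by
Bedrossian, Blumenthal, and Punshon-Smith~\cite{BBS22}, for a white noise that
excites all high modes. Cooperman and Rowan~\cite{CR24} treated white noises
acting on a few modes. Chen and Zheng~\cite{CZ26} simplified the Malliavin
calculus involved, assuming that sufficiently many low modes are forced. All
these proofs rest on the criterion of Furstenberg and
Ledrappier~\cite{Fur63,Led86}, supplemented by an argument that makes the
invariant family of measures continuous.

Mixing of the velocity under a bounded degenerate noise was established by
Kuksin, Nersesyan, and Shirikyan~\cite{KNS20,KNS20b}. We use their setting of
decomposable and observable noises and their controllability hypotheses. Their
method is a coupling, built from approximate right inverses and a theorem on
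transformations of measures. In~\cite{NZZ24}, this construction is extended to
non-analytic systems by means of analytic approximations and Sard's theorem. It
is then applied twice: to prove mixing, and to obtain a H\"older estimate for
the matrix process that permits the use of the refined Furstenberg criterion
of~\cite{CR24}.

\subsection{Ideas of the proof}

We study one Markov chain, $(u_n,y_n,v_n)$, where $v_n$ is the direction of a
tangent vector transported by the flow. Let $P$ be its Markov operator.

\medskip\noindent
{\bf A gradient estimate.} The densities of the noise are Lipschitz, so one can
integrate by parts in each coefficient. If the derivative of the dynamics in
the noise has a dense image, this gives
\begin{equation}\label{E:intro}
 \Lip(Pf)\le C_0\osc(f)+\tfrac12\Lip(f).
\end{equation}
The vector fields along which we integrate by parts are provided by a density
argument in $L^2$, and finitely many of them suffice by compactness. No formula
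for them is needed. Inequality~\eqref{E:intro} and controllability to a point
imply a spectral gap.

The scheme of compensating a variation of the initial state by a variation of
the noise and integrating by parts is that of Hairer and
Mattingly~\cite{HM06}, and the passage from~\eqref{E:intro} to a gap is a
version of their Theorem~2.5 in~\cite{HM08}. The fact that compactness and a
dense image give a uniform compensation was used for couplings with Gaussian
noise by Lian, Liu, and Lu~\cite{LLL26} and by Liu and Lu~\cite{LL26}.

\medskip\noindent
{\bf A martingale in place of Furstenberg's criterion.} Because of the gap,
$\log|D_x\phi^nv|$ is the sum of $n\lambda_+$, a martingale, and a bounded
term. Its average over the directions $v$ is $\log|D_x\phi^n|$ up to a bounded
error, and this quantity is non-negative. If $\lambda_+\le0$, the averaged
martingale is therefore bounded below and converges. The Jacobians then stay
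bounded, which is impossible since the noise can produce arbitrarily strong
shears.

The martingale decomposition goes back to Gordin and Lif\v{s}ic~\cite{GL78} and
is a familiar tool for random matrix products~\cite{BQ16}. Averages over the
circle appear, for instance, in~\cite{AB02}, and a related dichotomy for linear
SDEs is obtained in~\cite{AOP86} from moment Lyapunov exponents.

\medskip\noindent
{\bf Controllability.} As in~\cite{BBS22,NZZ24}, the nonlinear system is steered
by shear flows. We let the shears decay freely, so constant controls suffice.
For the linearized system, we follow the observability and saturation argument
of~\cite{KNS20,NZZ24}. By applying it to the forward propagator, we avoid the
adjoint PDE with a singular source studied in~\cite{NZZ24}.

\medskip
Apart from textbook facts of analysis and probability, the only input is the
standard well-posedness theory recalled in Section~\ref{S:form}. Our abstract
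criteria are tailored to the application: they require a convex invariant set
and concern $2\times2$ matrices. We do not reprove the abstract theorems
of~\cite{NZZ24} in their full generality.

The abstract criteria are stated in Section~\ref{S:abs} and proved there and in
Section~\ref{S:mix}. Section~\ref{S:app} applies them to the Navier--Stokes
system, relying on the controllability results of Sections~\ref{S:nonlin}
and~\ref{S:lin}. The Appendix deals with the Haar noise.

\subsubsection*{Notation}

For a function $f$ on a compact metric space, $\Lip(f)$ is its Lipschitz
constant, $\osc(f):=\max f-\min f$, and $\langle f,\mu\rangle:=\int f\,\dd\mu$.
The dual-Lipschitz distance $\|\mu_1-\mu_2\|_L^*$ is the supremum of
$\langle f,\mu_1-\mu_2\rangle$ over all $f$ with $\|f\|_\infty+\Lip(f)\le1$.
We write $\|\cdot\|_k$ for the norm of $V^k$, $|A|$ for the operator norm of a
matrix, and $J$ for the interval $[0,1]$. Note that $|A^{-1}|=|A|\ge1$ for
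$A\in\Sl$. The unit circle $\Sone$ is identified with $\T^1$ through
$v=(\cos\theta,\sin\theta)$. Lebesgue measures on tori are normalized.

\section{Abstract result}\label{S:abs}

\subsection{Formulation}

Let $\hH$ and $E$ be separable Hilbert spaces. We endow $\HH:=\hH\times\T^d$
with the flat product metric and identify its tangent spaces with
$\TT:=\hH\times\R^d$. Given a map $S:\HH\times E\to\HH$, consider the chain
\begin{equation}\label{E:rds}
 z_n=S(z_{n-1},\eta_n),\qquad n\ge1,
\end{equation}
where the $\eta_n$ are i.i.d.\ in $E$, with a law $\ell$ whose support $\KK$ is
compact. Elements of $\KK$ are called controls. We assume that there is a
compact \emph{convex} set $Y\subset\hH$ such that $Z:=Y\times\T^d$ satisfies
$S(Z\times\KK)\subset Z$. Any two points of $Z$ are then joined by a shortest
straight segment lying in $Z$. We restrict the chain to $Z$, write
$Pf(z):=\E f(S(z,\eta_1))$, and impose the following hypotheses.

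\begin{description}
\item[(H$_1$) Regularity.] {\sl The map $S$ is of class $C^1$, and
$D_zS(z,\eta)$ is a compact operator in $\TT$ for all $(z,\eta)\in Z\times\KK$.}

\item[(H$_2$) Approximate controllability to a point.] {\sl There is $\hat z\in Z$
such that, for each $\delta>0$ and a suitable $m=m(\delta)\ge1$, every point of
$Z$ can be steered by $m$ controls into the open ball $B(\hat z,\delta)$.}

\item[(H$_3$) Approximate controllability of the linearization.] {\sl For each
$z\in Z$ and $\ell$-a.e.\ $\eta$, the operator $D_\eta S(z,\eta):E\to\TT$ has a
dense image.}

\item[(H$_4$) Decomposability.] {\sl In some orthonormal basis $\{\varphi_j\}$
of $E$, we have $\eta_1=\sum_jb_j\xi_j\varphi_j$. Here $b_j\ne0$,
$\sum_jb_j^2<\infty$, and the $\xi_j$ are independent random variables with
Lipschitz densities $\rho_j:\R\to\R$ supported in $[-1,1]$.}
\end{description}
Under (H$_4$), the support of $\ell$ is the compact set
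\begin{equation}\label{E:K}
 \KK=\Bigl\{\sum\nolimits_jb_jr_j\varphi_j:\ r_j\in\supp\rho_j\Bigr\}.
\end{equation}

\begin{theorem}\label{T:mix}
Under Hypotheses {\rm(H$_1$)--(H$_4$)}, the chain~\eqref{E:rds} has a unique
stationary measure $\hat\mu$ on $Z$. There are $C,\gamma>0$ such that, for any
Lipschitz function $f:Z\to\R$,
\begin{equation}\label{E:gap}
 \|P^nf-\langle f,\hat\mu\rangle\|_\infty\le Ce^{-\gamma n}\Lip(f),\qquad n\ge0.
\end{equation}
\end{theorem}

This is proved in Section~\ref{S:mix}. Suppose now that the last angle in $\T^d$
is a direction transported by a cocycle. That is, $z=(w,v)$ with
$w\in\hH\times\T^{d-1}$ and $v\in\Sone$, and
\begin{equation}\label{E:skew}
 S((w,v),\eta)=\Bigl(S'(w,\eta),\frac{\aA(w,\eta)v}{|\aA(w,\eta)v|}\Bigr),
\end{equation}
where $\aA$ is a $C^1$ map with values in $\Sl$. Set $W:=Y\times\T^{d-1}$ and
$$
 A_0:=\mathrm{Id},\qquad A_n:=\aA(w_{n-1},\eta_n)A_{n-1}.
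$$
These matrices depend on $w_0$ and on the noise, but not on $v_0$.

\begin{description}
\item[(H$_5$) Unboundedness.] {\sl For each $w_0\in W$, the matrices $A_n$ that
correspond to all $n\ge1$ and all choices of controls form an unbounded set.}
\end{description}

\begin{theorem}\label{T:pos}
Let $S$ be of the form~\eqref{E:skew}, and let {\rm(H$_1$)--(H$_5$)} hold. Then
there is $\lambda_+>0$ such that, for every $w_0\in W$ and $v\in\Sone$,
$$
 \lim_{n\to\infty}\frac1n\log|A_nv|=\lim_{n\to\infty}\frac1n\log|A_n|=\lambda_+
 \quad\text{almost surely.}
$$
\end{theorem}

Both proofs use the following observation. If $U\subset Z\times E^m$ is open,
then the probability that $(z,\eta_1,\dots,\eta_m)\in U$ is lower semicontinuous
in $z$, by Fatou's lemma. It is positive whenever
$(z,\zeta_1,\dots,\zeta_m)\in U$ for some controls $\zeta_1,\dots,\zeta_m$.

\subsection{Proof of Theorem~\ref{T:pos}}

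\paragraph{Step 1: Existence of the limit.}
The function $g(w,v):=\E\log|\aA(w,\eta_1)v|$ is Lipschitz on $Z$. Put
$\lambda_+:=\langle g,\hat\mu\rangle$. By~\eqref{E:gap}, the series
$\kappa:=\sum_{n\ge0}(P^ng-\lambda_+)$ converges uniformly, and its sum is a
continuous function with $\kappa-P\kappa=g-\lambda_+$. Fix $w_0\in W$. For
$v\in\Sone$, let $z_n=(w_n,A_nv/|A_nv|)$ be the trajectory issued from
$(w_0,v)$, and define
\begin{equation}\label{E:mart}
 M_n(v):=\log|A_nv|-n\lambda_++\kappa(z_n)-\kappa(z_0).
\end{equation}
The increments of $M_n(v)$ are uniformly bounded, and
$$
 \E\bigl[M_{n+1}(v)-M_n(v)\,\big|\,\eta_1,\dots,\eta_n\bigr]
 =g(z_n)-\lambda_++P\kappa(z_n)-\kappa(z_n)=0.
$$
Thus $M_n(v)$ is a martingale, and $M_n(v)/n\to0$ a.s.\ by the strong law of
large numbers. Hence $n^{-1}\log|A_nv|\to\lambda_+$ a.s. Applying this to the two
coordinate vectors, we obtain the same limit for $n^{-1}\log|A_n|$.

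\paragraph{Step 2: If $\lambda_+\le0$, then $\sup_n|A_n|<\infty$ a.s.}
If $v_A$ is a unit vector most expanded by a matrix $A$, then
$|Av|\ge|A|\,|\langle v,v_A\rangle|$. The mean value of $\log|\cos\theta|$ is
$-\log2$, so
$$
 \int_{\Sone}\log|Av|\,\dd v\ge\log|A|-\log2.
$$
All the $M_n(v)$ are martingales for the same filtration. By Fubini's theorem,
so is $\overline M_n:=\int_{\Sone}M_n(v)\,\dd v$. If $\lambda_+\le0$,
then~\eqref{E:mart} gives
$$
 \overline M_n\ge\log|A_n|-\log2-2\|\kappa\|_\infty .
$$
Since $|A_n|\ge1$, the martingale $\overline M_n$ is bounded below by a
constant, and so it converges a.s.\ to a finite limit. The same inequality now
shows that $|A_n|$ is a.s.\ bounded.

\paragraph{Step 3: In fact, $\sup_n|A_n|=\infty$ a.s.}
Fix $R>0$. The sets
$$
 O_m:=\Bigl\{w_0\in W:\ \pP\bigl\{\max_{k\le m}|A_k|>R\bigr\}>1/m\Bigr\}
$$
are open and increasing, and by (H$_5$) they cover the compact space $W$. So
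$O_m=W$ for some $m$. By the Markov property at the times $0,m,2m,\dots$, there
are almost surely integers $n$ and $k$ such that $|A_{n+k}A_n^{-1}|>R$. As
$|A_n^{-1}|=|A_n|$, it follows that $\sup_n|A_n|^2>R$ a.s. Since $R$ is
arbitrary, the claim follows. Comparing with Step~2, we conclude that
$\lambda_+>0$.\qed

\section{Mixing via controllability}\label{S:mix}

Throughout this section, (H$_1$)--(H$_4$) are assumed, and $\eta$ is a random
variable with law $\ell$.

\subsection{A gradient estimate}

Call a vector field $\Phi:E\to E$ \emph{elementary} if it is a finite sum
$\Phi(\eta)=\sum_j\chi_j(\eta)\varphi_j$ with $\chi_j\in C^1(E)$.

\begin{lemma}\label{L:ibp}
For each elementary field $\Phi$, there is a number $C_\Phi$ such that
$$
 \bigl|\E\,[DF(\eta)\Phi(\eta)]\bigr|\le C_\Phi\max_\KK|F|,\qquad F\in C^1(E).
$$
\end{lemma}

\begin{proof}
It is enough to consider $\Phi=\chi\varphi_j$. Denote by $\partial_j$ the
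derivative along $\varphi_j$. Freeze all the coefficients of $\eta$ except
$\xi_j=r$, and integrate by parts in $r$:
$$
 b_j\int_\R\partial_j(\chi F)\,\rho_j(r)\,\dd r=-\int_\R\chi F\,\rho_j'(r)\,\dd r.
$$
As $\rho_j'$ vanishes outside $\supp\rho_j$, only points of $\KK$ are involved;
see~\eqref{E:K}. Since $\chi\,\partial_jF=\partial_j(\chi F)-F\,\partial_j\chi$,
we can take
$C_\Phi=|b_j|^{-1}\|\rho_j'\|_{L^1}\max_\KK|\chi|+\max_\KK|\partial_j\chi|$.
\end{proof}

\begin{lemma}\label{L:comp}
There is a finite family of elementary fields with the following property. For
any $z\in Z$ and any $h$ in the closed unit ball $B_\TT$ of $\TT$, some member
$\Phi$ of the family satisfies
\begin{equation}\label{E:comp}
 r_\Phi(z,h):=\E\,\bigl\|D_zS(z,\eta)h-D_\eta S(z,\eta)\Phi(\eta)\bigr\|_\TT<\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $z$. We claim that the functions $\eta\mapsto D_\eta S(z,\eta)\Phi(\eta)$,
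with $\Phi$ elementary, form a dense subspace of $L^2(\KK,\ell;\TT)$. Let $\Psi$
be orthogonal to all of them. Then, for each $j$, the function
$\langle\Psi(\eta),D_\eta S(z,\eta)\varphi_j\rangle_\TT$ is orthogonal in
$L^2(\KK,\ell)$ to every $\chi\in C^1(E)$. These $\chi$ are dense in $C(\KK)$ by
the Stone--Weierstrass theorem, so the function vanishes a.e. Thus $\Psi(\eta)$
is orthogonal to the image of $D_\eta S(z,\eta)$ for a.e.\ $\eta$, and $\Psi=0$
by (H$_3$). This proves the claim. In particular, each pair $(z,h)$
satisfies~\eqref{E:comp} for some elementary $\Phi$.

Endow $B_\TT$ with the weak topology, so that $Z\times B_\TT$ is compact and
metrizable. If $z_n\to z$ and $h_n\rightharpoonup h$, then (H$_1$) implies that
$D_zS(z_n,\eta)h_n\to D_zS(z,\eta)h$ in norm for each $\eta\in\KK$. The
derivatives of $S$ are bounded on $Z\times\KK$, so $r_\Phi$ is continuous by
dominated convergence. The open sets $\{r_\Phi<1/2\}$ cover $Z\times B_\TT$, and
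we extract a finite subcover.
\end{proof}

\begin{proposition}\label{P:grad}
There is $C_0>0$ such that, for any Lipschitz function $f:Z\to\R$,
\begin{equation}\label{E:grad}
 \Lip(Pf)\le C_0\osc(f)+\tfrac12\Lip(f).
\end{equation}
\end{proposition}

\begin{proof}
Let $C_0>0$ be an upper bound for the numbers $C_\Phi$ over the family in
Lemma~\ref{L:comp}. Suppose first that $f\in C^1(\HH)$ and $\|Df\|\le L$
everywhere. Given $z\in Z$ and $h\in B_\TT$, choose $\Phi$
satisfying~\eqref{E:comp} and put $F(\eta):=f(S(z,\eta))$. By the chain rule,
$$
 D(Pf)(z)h=\E\,[DF(\eta)\Phi(\eta)]
 +\E\,\bigl[Df(S(z,\eta))\bigl(D_zS(z,\eta)h-D_\eta S(z,\eta)\Phi(\eta)\bigr)\bigr].
$$
The first term is at most $C_0\max_Z|f|$ in absolute value by
Lemma~\ref{L:ibp}, and the second is at most $L/2$. Integrating along segments
in $Z$, we find
\begin{equation}\label{E:grad0}
 \Lip(Pf|_Z)\le C_0\max_Z|f|+L/2.
\end{equation}
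Now let $f$ be Lipschitz on $Z$ with constant $L$. Extend it to $\HH$ with the
same constant, compose it with an orthogonal projection of $\hH$ onto a
finite-dimensional subspace, and mollify. As $Y$ is compact, this produces $C^1$
functions with gradients bounded by $L$ that converge to $f$ uniformly on $Z$.
Hence \eqref{E:grad0} holds for $f$. Replacing $f$ by $f-\min_Zf$
gives~\eqref{E:grad}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:mix}}

Take $\delta:=1/(32C_0)$ and $m:=m(\delta)$ from (H$_2$). The probability that
$z_m\in B(\hat z,\delta)$ is a positive lower semicontinuous function of
$z_0\in Z$, so it is bounded below by some $p\in(0,1)$. The law of $z_m$ is
therefore a convex combination, with weights $p$ and $1-p$, of a probability
measure on $Z\cap B(\hat z,\delta)$ and a probability measure on $Z$. It follows
that
$$
 \osc(P^mf)\le(1-p)\osc(f)+2p\delta\Lip(f).
$$
Since $P$ does not increase the oscillation, iteration of~\eqref{E:grad} gives
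$$
 \Lip(P^mf)\le2C_0\osc(f)+\tfrac12\Lip(f).
$$
With $\beta:=p/(4C_0)$, we have $2C_0\beta=p/2$ and $2p\delta=\beta/4$, whence
$$
 \osc(P^mf)+\beta\Lip(P^mf)\le\bigl(1-\tfrac p2\bigr)\osc(f)+\tfrac34\beta\Lip(f).
$$
Thus $P^m$ is a strict contraction for the seminorm $\osc+\beta\Lip$. As $Z$ is
bounded, we obtain $\osc(P^nf)\le Ce^{-\gamma n}\Lip(f)$ for all $n\ge0$. A
stationary measure $\hat\mu$ exists by the Bogolyubov--Krylov argument. The
number $\langle f,\hat\mu\rangle=\langle P^nf,\hat\mu\rangle$ lies between the
minimum and the maximum of $P^nf$. This proves~\eqref{E:gap}, which also
determines $\hat\mu$ uniquely.\qed

\section{Application to the Navier--Stokes system}\label{S:app}

\subsection{Formulation}\label{S:form}

Let $\eE$ be the span of $\{E_j\}_{j\in\II}$, with the inner product that makes
these fields orthonormal, and let $E:=L^2(J,\eE)$. We assume that the
restrictions $\eta_k$ of the force to the intervals $[k-1,k)$, shifted to $J$,
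are i.i.d.\ in $E$. The following notion comes from~\cite{KNS20}.

\begin{definition}
A function $\zeta=\sum_j\zeta^jE_j\in E$ is \emph{observable} if a relation
\begin{equation}\label{E:obs}
 \sum_{j\in\II}a_j(t)\zeta^j(t)+b(t)=0\quad\text{for a.e.\ }t\in J,
\end{equation}
with Lipschitz functions $a_j$ and a continuous function $b$, is possible only
when all the $a_j$ vanish identically.
\end{definition}

\begin{description}
\item[(N)] {\sl The random variable $\eta_1$ is a.s.\ observable, and
$$
 \eta_1(t,x)=\sum_{j\in\II}\sum_{l\ge1}b_{jl}\,\xi_{jl}\,\psi_l(t)E_j(x).
$$
Here $\{\psi_l\}$ is an orthonormal basis of $L^2(J)$ with $\psi_1\equiv1$, the
numbers $b_{jl}$ are non-zero and square-summable, and the $\xi_{jl}$ are
independent, with Lipschitz densities that are supported in $[-1,1]$ and
positive at $0$.}
\end{description}

We check in the Appendix that the Haar noise satisfies (N), so the next result
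contains the Main Theorem. Given $v_0\in\Sone$, put
$v_n:=D_x\phi^nv_0/|D_x\phi^nv_0|$.

\begin{theorem}\label{T:general}
Under Hypothesis {\rm(N)}, the following assertions hold.
\begin{itemize}
\item[\rm(i)] The chains $u_n$, $(u_n,y_n)$, and $(u_n,y_n,v_n)$ have unique
stationary measures on $X$, $X\times\T^2$, and $X\times\T^2\times\Sone$,
respectively. In each case, the law at time $n$ is within $Ce^{-\gamma n}$ of the
stationary measure in the metric $\|\cdot\|_L^*$, for every initial law. The
first measure $\mu$ has support $X$, and the second equals $\mu\times\Leb$.
\item[\rm(ii)] There is $\lambda_+>0$ such that, for all $u_0\in V^5$,
$x\in\T^2$, and $v\in\Sone$,
$$
 \lim_{n\to\infty}\frac1n\log|D_x\phi^nv|
 =\lim_{n\to\infty}\frac1n\log|D_x\phi^n|=\lambda_+\quad\text{almost surely.}
$$
\end{itemize}
\end{theorem}

Let $\Pi$ be the Leray projection, and set
$Q(u,\xi):=\Pi(\langle u,\nabla\rangle\xi+\langle\xi,\nabla\rangle u)$. The
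velocity, the particle, and the Jacobian $A(t)=D_x\phi^t$ satisfy
\begin{equation}\label{E:triple}
 \dot u=\nu\Delta u-\tfrac12Q(u,u)+\eta,\qquad \dot y=u(t,y),\qquad
 \dot A=D_xu(t,y)A.
\end{equation}
We use three standard facts about the first equation on the interval $J$; see
\cite[Chapter~2]{KS12} and~\cite{BV92}.

\begin{itemize}
\item[(a)] For $u_0\in V^0$ and $\eta\in E$, there is a unique solution, and
$\|u(t)\|_0\le e^{-\nu t}\|u_0\|_0+\int_0^t\|\eta\|_0\,\dd s$.
\item[(b)] For each $k\ge0$, the map $(u_0,\eta)\mapsto u(1)$ takes bounded sets
of $V^0\times E$ to bounded sets of $V^k$. The map $(u_0,\eta)\mapsto u$ takes
bounded sets of $V^k\times E$ to bounded sets of $C(J,V^k)$.
\item[(c)] The map $(u_0,\eta)\mapsto u$ is of class $C^1$ from $V^5\times E$ to
$C(J,V^5)$, and its derivative is found by solving
$\dot\xi=\nu\Delta\xi-Q(u,\xi)+f$. When $u_0$ is smooth, this linear equation is
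well posed in $V^5$ for $f\in L^1(J,V^5)$. For $f=0$, the operator
$\xi(0)\mapsto\xi(1)$ is bounded from $V^5$ to $V^6$.
\end{itemize}

By (a), the ball $\{\|u\|_0\le R\}$ is invariant under controls from $\KK$ for
every sufficiently large $R$. By (b), its image at time $1$ is bounded in $V^k$
by some $R_k$. Hence
$$
 Y:=\{u:\ \|u\|_0\le R,\ \|u\|_k\le R_k\text{ for all }k\ge1\}
$$
is invariant, convex, and compact in every $V^k$. It contains $0$, and therefore
it contains $X$. All Sobolev topologies agree on $Y$, so the choice of $V^5$ in
the definition of $X$ is immaterial.

\subsection{Proof of Theorem~\ref{T:general}}

We apply the results of Section~\ref{S:abs} with $\hH=V^5$, $d=3$, and
$z=(u,y,v)$. The map $S$ is the time-one map, and $\aA=D_x\phi^1$. Since $V^5$
embeds in $C^3$, fact (c) and the differentiable dependence of solutions of ODEs
on parameters show that $S$ and $\aA$ are of class $C^1$. For $z\in Z$, the
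operator $D_zS$ is bounded from $\TT=V^5\times\R^3$ to $V^6\times\R^3$, hence
compact in $\TT$. This is (H$_1$), and (H$_4$) is part of (N). Hypotheses
(H$_2$) and (H$_5$) are verified in Corollary~\ref{C:control}, and (H$_3$) in
Theorem~\ref{T:lin}.

(i) Apply~\eqref{E:gap} to functions of $u$, of $(u,y)$, and of $(u,y,v)$. This
shows that the three chains mix exponentially on $Y$, $Y\times\T^2$, and $Z$,
and that the corresponding marginals of $\hat\mu$ are their only stationary
measures there. Let $\mu$ be the first marginal. Each map $\phi^1$ preserves
$\Leb$, so $\mu\times\Leb$ is stationary for $(u_n,y_n)$ and must be the second
marginal. The compact invariant set $X$ carries a stationary measure, so
$\supp\mu\subset X$. Conversely, $\supp\mu$ is closed and invariant under all
controls. Using the zero control, we see that it contains $0$, and hence it
contains $X$. The estimates restrict to $X$ because Lipschitz functions extend
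with the same constant.

(ii) For $u_0\in Y$, this is Theorem~\ref{T:pos}. The number $\lambda_+$ does not
depend on $R$, since $0\in Y$ for every $R$. For a general $u_0\in V^5$, choose
$R\ge\|u_0\|_0$. Then $u_1\in Y$, and we apply Theorem~\ref{T:pos} from time $1$
on, conditionally on $\eta_1$.\qed

\section{Controllability of the nonlinear system}\label{S:nonlin}

For two states $a,b\in Y\times\T^2\times\Sl$ of system~\eqref{E:triple}, write
$a\rightsquigarrow b$ if $a$ can be steered arbitrarily close to $b$ by finite
sequences of controls from $\KK$. By continuity of the dynamics, this relation
is transitive.

\begin{theorem}\label{T:control}
We have $(u_0,y_0,A_0)\rightsquigarrow(0,y^\sharp,A^\sharp)$ for all $u_0\in Y$,
$y_0,y^\sharp\in\T^2$, and $A_0,A^\sharp\in\Sl$.
\end{theorem}

\begin{proof}
\emph{Step 1: Free decay.} Apply the control $0\in\KK$. By (b) and the
invariance of $Y$, the velocity is bounded in $V^{10}$, uniformly in $t\ge0$ and
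$u_0\in Y$. Interpolating with (a), we get
\begin{equation}\label{E:decay}
 \|u(t)\|_5\le Ce^{-\nu t/2}\|u_0\|_0^{1/2}.
\end{equation}
So $\|u(t)\|_{C^1}$ is integrable on $\R_+$, and $(y(t),A(t))$ converges as
$t\to\infty$. We may therefore assume that $u_0=0$.

\emph{Step 2: Shears.} For $\alpha\in\R$, the field
$\sigma(x):=(\cos(x_2-\alpha),0)$ belongs to $\eE$ and satisfies
$\Delta\sigma=-\sigma$ and $Q(\sigma,\sigma)=0$. Its flow is
$$
 \sigma^\tau(x)=(x_1+\tau\cos(x_2-\alpha),x_2).
$$
By (N) and~\eqref{E:K}, the time-independent force $s\sigma$ lies in $\KK$ when
$|s|$ is small. Apply it for one unit of time, and then use the zero control.
The velocity is $f(t)\sigma$, where $\dot f+\nu f=s\mathbf 1_{[0,1]}$ and
$f(0)=0$. Thus $f(t)\to0$ and $\int_0^\infty f\,\dd t=s/\nu$, which means that
$$
 (0,y,A)\rightsquigarrow\bigl(0,\sigma^\tau(y),D\sigma^\tau(y)A\bigr)
$$
for $\tau=s/\nu$. By transitivity, the same is true for all $\tau\in\R$.

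The choice $\alpha=y_2$ translates $y$ by $(\tau,0)$ and leaves $A$ unchanged.
The choice $\alpha=y_2+\pi/2$ fixes $y$ and multiplies $A$ on the left by
$\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$. Exchanging the
two coordinates, we also obtain the vertical translations and the matrices
$\left(\begin{smallmatrix}1&0\\\tau&1\end{smallmatrix}\right)$. These two
families of matrices generate $\Sl$, and the theorem follows.
\end{proof}

\begin{corollary}\label{C:control}
Hypotheses {\rm(H$_2$)} and {\rm(H$_5$)} are satisfied.
\end{corollary}

\begin{proof}
Hypothesis (H$_5$) is immediate, since $A^\sharp$ is arbitrary. For (H$_2$), fix
any point $\hat z\in Z$ with zero velocity, and let $\delta>0$.
By~\eqref{E:decay}, there is an open neighborhood $U$ of $\hat z$ in $Z$ such
that the unforced trajectories issued from $U$ never leave $B(\hat z,\delta)$.
The sets of points that can be steered into $U$ in at most $m$ steps are open and
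increase with $m$. They cover $Z$ by Theorem~\ref{T:control}, because $\Sl$ acts
transitively on $\Sone$. Hence one of them equals $Z$. Once a trajectory has
entered $U$, we complete it to length $m$ with zero controls.
\end{proof}

\section{Controllability of the linearized system}\label{S:lin}

\begin{theorem}\label{T:lin}
If $z\in Z$ and $\eta\in E$ is observable, then the image of $D_\eta S(z,\eta)$
is dense in $\TT=V^5\times\R^3$.
\end{theorem}

\subsection{The linear flow}

Write $\bar y=(y,\theta)\in\T^3$ and $v=(\cos\theta,\sin\theta)$. The position
and the direction evolve according to $\dot{\bar y}=\Theta(\bar y)u$, where
$$
 \Theta(\bar y)\xi:=\bigl(\xi(y),\langle D\xi(y)v,v^\bot\rangle\bigr)\in\R^3 .
$$
The linear map $\Theta(\bar y):\eE\to\R^3$ is onto. Indeed, it sends the fields
$$
 (\cos(x_2-y_2),0),\qquad(0,\cos(x_1-y_1)),\qquad(-\sin(x_2-y_2),\sin(x_1-y_1))
$$
to the three coordinate vectors.

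Let $(u(t),\bar y(t))$ be the trajectory defined by $z$ and $\eta$. By (b), both
$u$ and $\dot u-\eta$ belong to $C(J,V^k)$ for every $k$. The linearized system
is $\dot h=L(t)h+(\zeta,0)$, where
$$
 L(t)(\xi,r):=\bigl(\nu\Delta\xi-Q(u(t),\xi),\ \Theta(\bar y(t))\xi+N(t)r\bigr)
$$
and $N(t)$ is a $3\times3$ matrix depending continuously on $t$. If $R(t,s)$ is
its strongly continuous propagator in $\TT$, then
\begin{equation}\label{E:DS}
 D_\eta S(z,\eta)\zeta=\int_0^1R(1,t)(\zeta(t),0)\,\dd t.
\end{equation}
For a functional $\Lambda\in\TT^*$, put $\Lambda_t:=\Lambda\circ R(1,t)$. Any
absolutely continuous path $h:J\to V^7\times\R^3$ solves the linear system with
the right-hand side $\dot h-Lh\in L^1(J,\TT)$. Duhamel's formula therefore gives
\begin{equation}\label{E:duhamel}
 \Lambda(h(1))-\Lambda_t(h(t))=\int_t^1\Lambda_s\bigl(\dot h(s)-L(s)h(s)\bigr)\,\dd s,
 \qquad t\in J.
\end{equation}

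\subsection{Proof of Theorem~\ref{T:lin}}

Let $\Lambda\in\TT^*$ vanish on the image of $D_\eta S(z,\eta)$. We have to show
that $\Lambda=0$. Denote by $\fF$ the space of trigonometric polynomials
$\xi\in V^0$ such that $\Lambda_t(\xi,0)=0$ for all $t\in J$. By~\eqref{E:DS} and
continuity in $t$, we have $\eE\subset\fF$.

\paragraph{Step 1: If $\xi\in\fF$, then $Q(E_j,\xi)\in\fF$ for all $j\in\II$.}
Using~\eqref{E:duhamel} for the constant path $(\xi,0)$, we get
\begin{equation}\label{E:first}
 \Lambda_t(h(t))=0\quad\text{for all }t\in J,
\end{equation}
where
$$
 h(t):=L(t)(\xi,0)=\bigl(\nu\Delta\xi-Q(u(t),\xi),\ \Theta(\bar y(t))\xi\bigr).
$$
The path $h$ is absolutely continuous in $V^7\times\R^3$, and
$\dot h=-(Q(\eta,\xi),0)+h_1$ with a continuous $h_1$. We use~\eqref{E:duhamel}
again, this time for $h$. Its left-hand side vanishes, so
$$
 \sum_{j\in\II}\eta^j(t)\,\Lambda_t\bigl(Q(E_j,\xi),0\bigr)
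 +\Lambda_t\bigl(L(t)h(t)-h_1(t)\bigr)=0\quad\text{for a.e.\ }t\in J.
$$
The last term is continuous in $t$. The coefficients
$a_j(t):=\Lambda_t(Q(E_j,\xi),0)$ are of class $C^1$, by~\eqref{E:duhamel} for
constant paths. Since $\eta$ is observable, they vanish identically.

\paragraph{Step 2: Saturation.}
Let $e_k:=k^\bot e^{i\langle k,x\rangle}$ for $k\in\Z^2\setminus\{0\}$, and let
$\mathcal J$ be the set of those $k$ for which $e_k$ lies in the complexification
of $\fF$. Then $\II\subset\mathcal J$. For $j+k\ne0$, we have
$$
 Q(e_j,e_k)=i\langle j^\bot,k\rangle\,\frac{|k|^2-|j|^2}{|j+k|^2}\,e_{j+k}.
$$
By Step~1, if $k\in\mathcal J$ and $j\in\II$ are not parallel and have different
lengths, then $j+k\in\mathcal J$. Starting from $(1,1)$ and adding $(1,0)$
repeatedly, we reach $(n,1)$ for all $n\ge1$. Adding $(0,\pm1)$ repeatedly, we
then reach every $k$ with $k_1\ge2$. The same construction rotated by multiples
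of $\pi/2$ gives all the remaining modes. Hence $\fF$ is dense in $V^5$, and
$\Lambda$ vanishes on $V^5\times\{0\}$.

\paragraph{Step 3: The particle and the direction.}
Relation~\eqref{E:first} at $t=1$ now reads $\Lambda(0,\Theta(\bar y(1))\xi)=0$
for all $\xi\in\eE$. As $\Theta(\bar y(1))$ is onto, $\Lambda$ vanishes on
$\{0\}\times\R^3$ as well. Thus $\Lambda=0$.\qed

\appendix
\section{Appendix: the Haar noise}

The following fact is known from~\cite[Section~5.2]{KNS20}. We include a proof
for completeness.

\begin{lemma}
The noise described in Section~\ref{S:main} satisfies Hypothesis~{\rm(N)}.
\end{lemma}

\begin{proof}
The functions $h_0$ and $2^{(i-1)/2}h_{il}$, $0\le l<2^{i-1}$, form an
orthonormal basis of $L^2(J)$. The squares of the corresponding amplitudes add
up to $1+\sum_ic_i^2<\infty$. It remains to prove observability.

The series for $\eta^j$ converges uniformly, so $\eta^j$ is right-continuous and
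has left limits. Let $[\eta^j](\tau)$ be its jump at $\tau$. If $\tau$ is the
midpoint of the support of $h_{il}$, then $[\eta^j](\tau)$ equals
$-2c_i\xi^j_{il}$ plus a function of the coefficients of levels higher than $i$.
Moreover, $|[\eta^j](\tau)|\le2\sum_{n\ge i}c_n\le Cic_i$ for both choices of
$\{c_i\}$.

Fix $t\in J$ and number the eight elements of $\II$. For $i\ge4$, choose the
midpoints $\tau_1,\dots,\tau_8\in J$ of the supports of eight Haar functions of
level $i$, all within $2^{4-i}$ of $t$. Let $\Gamma_i$ be the $8\times8$ matrix
with entries $c_i^{-1}[\eta^j](\tau_p)$. These entries are bounded by $Ci$.
Conditionally on the higher levels, they are independent and have densities
bounded by $\|\rho\|_\infty/2$.

Let $d_0=1,d_1,\dots,d_8$ be the leading principal minors of $\Gamma_i$. When
$d_{p-1}\ne0$, the ratio $d_p/d_{p-1}$ is the $p$-th diagonal entry plus a
function of the other entries. Hence, for $\e\in(0,1)$,
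$$
 \pP\{|\det\Gamma_i|\le\e^8\}
 \le\sum_{p=1}^8\pP\{d_{p-1}\ne0,\ |d_p|\le\e|d_{p-1}|\}\le8\|\rho\|_\infty\e .
$$
Take $\e=i^{-2}$. By the Borel--Cantelli lemma and Cramer's rule, we almost
surely have $|\Gamma_i^{-1}|\le Ci^{23}$ for all large $i$. Fix a realization
for which this holds at every rational $t\in J$.

Suppose that~\eqref{E:obs} holds for this realization, and put
$a=(a_j)_{j\in\II}$. By right-continuity, the relation holds everywhere on
$[0,1)$. Taking jumps, we get $\sum_ja_j(\tau_p)[\eta^j](\tau_p)=0$ for each
$p$. Since $a$ is Lipschitz, this implies $|\Gamma_ia(t)|\le C_a\,i\,2^{-i}$.
Therefore $|a(t)|\le CC_a\,i^{24}2^{-i}$ for all large $i$. So $a$ vanishes at
all rational points of $J$, and hence identically.
\end{proof}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{KNS20b}

\bibitem[AB02]{AB02} Avila and Bochi,
\emph{A formula with some applications to the theory of Lyapunov exponents},
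Israel J. Math. \textbf{131} (2002), 125--137.

\bibitem[AOP86]{AOP86} Arnold, Oeljeklaus, and Pardoux,
\emph{Almost sure and moment stability for linear It\^o equations},
Lyapunov Exponents (Bremen, 1984), Lecture Notes in Math. 1186, Springer, 1986.

\bibitem[BBS22]{BBS22} Bedrossian, Blumenthal, and Punshon-Smith,
\emph{Lagrangian chaos and scalar advection in stochastic fluid mechanics},
J. Eur. Math. Soc. \textbf{24} (2022), 1893--1990.

\bibitem[BQ16]{BQ16} Benoist and Quint,
\emph{Central limit theorem for linear groups},
Ann. Probab. \textbf{44} (2016), 1308--1340.

\bibitem[BV92]{BV92} Babin and Vishik,
\emph{Attractors of Evolution Equations}, North-Holland, 1992.

\bibitem[CR24]{CR24} Cooperman and Rowan,
\emph{Exponential scalar mixing for the 2D Navier--Stokes equations with
degenerate stochastic forcing}, arXiv:2408.02459.

\bibitem[CZ26]{CZ26} Chen and Zheng,
\emph{Lagrangian chaos for the 2D Navier--Stokes equations driven by mildly
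degenerate noise}, arXiv:2603.26806.

\bibitem[Fur63]{Fur63} Furstenberg,
\emph{Noncommuting random products},
Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem[GL78]{GL78} Gordin and Lif\v{s}ic,
\emph{The central limit theorem for stationary Markov processes},
Dokl. Akad. Nauk SSSR \textbf{239} (1978), 766--767.

\bibitem[HM06]{HM06} Hairer and Mattingly,
\emph{Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic
forcing}, Ann. of Math. \textbf{164} (2006), 993--1032.

\bibitem[HM08]{HM08} Hairer and Mattingly,
\emph{Spectral gaps in Wasserstein distances and the 2D stochastic
Navier--Stokes equations}, Ann. Probab. \textbf{36} (2008), 2050--2091.

\bibitem[KNS20a]{KNS20} Kuksin, Nersesyan, and Shirikyan,
\emph{Exponential mixing for a class of dissipative PDEs with bounded degenerate
noise}, Geom. Funct. Anal. \textbf{30} (2020), 126--187.

\bibitem[KNS20b]{KNS20b} Kuksin, Nersesyan, and Shirikyan,
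\emph{Mixing via controllability for randomly forced nonlinear dissipative PDEs},
J. \'Ec. polytech. Math. \textbf{7} (2020), 871--896.

\bibitem[KS12]{KS12} Kuksin and Shirikyan,
\emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem[Led86]{Led86} Ledrappier,
\emph{Positivity of the exponent for stationary sequences of matrices},
Lyapunov Exponents (Bremen, 1984), Lecture Notes in Math. 1186, Springer, 1986,
56--73.

\bibitem[LL26]{LL26} Liu and Lu,
\emph{Spectral gap for the three-dimensional damped cubic wave equation with
degenerate noise}, arXiv:2608.28459.

\bibitem[LLL26]{LLL26} Lian, Liu, and Lu,
\emph{Unique ergodicity for the projective process of the 2D Navier--Stokes
equation with nondegenerate noise}, arXiv:2608.18075.

\bibitem[NZZ24]{NZZ24} Nersesyan, Zhang, and Zhou,
\emph{On the chaotic behavior of the Lagrangian flow of the 2D Navier--Stokes
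system with bounded degenerate noise}, arXiv:2406.17612.

\end{thebibliography}

\end{document}
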